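\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{remark}[Theorem]{Remark}
\newtheorem{definition}[Theorem]{Definition}
\newtheorem{conjecture}[Theorem]{Conjecture}

\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\bbA}{\mathbb A}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ai}{\operatorname{Ai}}

\begin{document}

\title[The activity transition in kinetically constrained models]{The activity transition in kinetically constrained models: sharp threshold, Airy correction and applications to the East model}
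\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the large deviations of the number of flips in the one-dimensional East and FA-1f models on $N$ sites, at arbitrary density. Bodineau and Toninelli conjectured that, for a bias of order $1/N$, the dynamical free energy converges to a piecewise linear function with a single kink. We prove this conjecture. We then compute the next term of the free energy. It involves the first zero of the Airy function, as predicted by Bodineau, Lecomte and Toninelli, and it locates the transition up to $o(N^{-5/3})$. The proof rests on a spectral analysis of the environment seen from the boundary of an inactive region. For the East model we also show that the surface tension of this boundary equals the spectral gap, and we find the leading finite-volume correction to the gap.
\end{abstract}

\maketitle

\section{Introduction}

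In \cite{ABF} Avena, Blondel and Faggionato explored the space--time bubbles of occupied sites in the East model by means of a walker that tends to stay on their boundary. Their method, which builds on \cite{ABF2}, has two ingredients. The generator of the environment seen from the walker is treated as a bounded perturbation of a reversible generator with a spectral gap. Reversibility is then used to cancel every other term of the resulting expansion.

Here we consider a different question about bubbles, namely how much it costs to keep one open for a long time. Let $\cA_t$ be the \emph{activity} of the East or FA-1f model on $N$ sites, that is, the number of flips up to time $t$. Garrahan et al.\ \cite{G+} found that, when trajectories are weighted by $e^{-\lambda\cA_t}$, any fixed $\lambda>0$ drives a large system into an inactive phase. Bodineau and Toninelli \cite{BT} proved that the transition takes place at $\lambda$ of order $1/N$. On that scale they identified the free energy for a weak bias and for a strong bias, leaving an interval in between (cf.\ Theorem \ref{thm:BT}). They conjectured that the two regimes extend until they meet. Bodineau, Lecomte and Toninelli \cite{BLT} supported the conjecture by simulations. Replacing the boundary of the bubble by a Brownian motion, they also predicted a correction of order $N^{-2/3}$ in the inactive phase. Later numerical studies include \cite{NJL,BG}. To our knowledge, the bounds of \cite{BT} have remained the best rigorous ones.

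In Section \ref{sec:results} we establish both predictions, at every density. Our main result (Theorem \ref{thm:main}) states that, as $\lambda\downarrow0$ and uniformly in $N$,
\[
-\lim_{t\to\infty}\frac1t\log\bbE\big[e^{-\lambda\cA_t}\big]
=\min\Big\{\lambda\bbA N,\ b\Sigma+b\,\omega D^{1/3}(\lambda\bbA)^{2/3}\Big\}+o(\lambda^{2/3}).
\]
Here $\bbA$ is the mean activity per site, $b\in\{1,2\}$ is the number of empty boundary sites, and $-\omega$ is the first zero of the Airy function. The positive constants $\Sigma$ and $D$ play the roles of a surface tension and a diffusion constant. The conjecture, the rate function of the activity and the position of the transition follow (Corollaries \ref{cor:BT} and \ref{cor:jump}). In Section \ref{sec:east} we show that for the East model $\Sigma$ is exactly the spectral gap (Proposition \ref{prop:east}).

Our walker is the \emph{front}, the last hole before a completely filled region. As in \cite{ABF}, its jumps are a bounded perturbation of a generator with a spectral gap. This perturbation is not small, so the results of \cite{ABF,ABF2} do not apply. We show instead that the bottom of the perturbed spectrum is an isolated eigenvalue, by comparing a free front with a front facing a frozen hole (Theorem \ref{thm:front}). We can then expand around that eigenvalue, and reversibility removes the odd orders. A separate argument cuts the finite system at a random site inside a bubble, which reduces it to $b$ fronts.

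Several tools come from elsewhere. Localization by partitions of unity, and its use for essential spectra, are classical for Schr\"odinger operators \cite{CFKS}. Conditioning on an extreme hole is a standard device for constrained models \cite{CMRT}. The Airy asymptotics are those of a Brownian motion or random walk above a wall with an area penalty \cite{FS,ISV}. Finally, the typical motion of the front was studied in \cite{Bl,GLM} for the East model and in \cite{BDT} for FA-1f with many holes. We do not use those results, since the fronts considered here are conditioned not to advance.

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions}

Fix $\rho\in(0,1)$ and set $q:=1-\rho$. A site $x$ carries a particle if $\xi(x)=1$ and a hole if $\xi(x)=0$. We write $\nu$ for the Bernoulli product measure of density $\rho$ on any set of sites, $\xi^x$ for $\xi$ flipped at $x$, and $\nabla_xf(\xi):=f(\xi^x)-f(\xi)$. The flip rate at $x$ is
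\[
w_x(\xi):=c_x(\xi)\big[\rho(1-\xi(x))+q\,\xi(x)\big],\qquad
c_x(\xi):=\begin{cases}1-\xi(x-1)&\text{(East)},\\ 1-\xi(x-1)\xi(x+1)&\text{(FA-1f)}.\end{cases}
\]
Our East model is the mirror image of the one in \cite{ABF}. On $\bbZ$, the mean rate $\bbA:=\nu(w_x)$ equals $2\rho q^2$ for East and $2\rho q(1-\rho^2)$ for FA-1f. Constants $c,C>0$ depend only on $\rho$, unless a subscript indicates otherwise.

\begin{definition}{\bf (Finite systems)}\label{def:finite}
On $\Lambda_N:=\{1,\dots,N\}$ consider the generator $\cL_Nf:=\sum_{x\in\Lambda_N}w_x\nabla_xf$, with a frozen hole $\xi(0)=0$. We treat three cases: the East model ($b:=1$), FA-1f with $\xi(N+1)=1$ ($b:=1$), and FA-1f with $\xi(N+1)=0$ ($b:=2$).
\end{definition}

These chains are irreducible and reversible for $\nu$. Their Dirichlet form and total flip rate are
\[
\cD_N(f):=\rho q\sum_{x\in\Lambda_N}\nu\big(c_x|\nabla_xf|^2\big),\qquad W_N:=\sum_{x\in\Lambda_N}w_x .
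\]
The following is the only result on constrained models needed in our proofs.

\begin{Theorem}\cite{AD,CMRT}\label{thm:gap}
Let $\gamma_N$ be the spectral gap of the East model on $\Lambda_N$. Then $\gamma:=\inf_N\gamma_N$ is positive, and it is the spectral gap of the East model on $\bbZ$.
\end{Theorem}

The FA-1f constraint function dominates the East one. Hence, for both models, if $J$ is a finite interval and the configuration outside $J$ is fixed with a hole immediately to the left of $J$, then
\begin{equation}\label{eq:poincare}
\gamma\Var_J(f)\le\rho q\sum_{x\in J}\nu_J\big(c_x|\nabla_xf|^2\big).
\end{equation}
Here $\nu_J$ and $\Var_J$ are the mean and variance over the sites of $J$.

Let $\cA_t$ be the number of flips in $[0,t]$ for the chain started from $\nu$, and set
\[
G_N(\lambda):=-\lim_{t\to\infty}\frac1t\log\bbE_\nu\big[e^{-\lambda\cA_t}\big],\qquad \varphi_N(\alpha):=-G_N(-\alpha/N).
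\]
With $s:=e^\lambda-1$, the tilted generator is $e^{-\lambda}(\cL_N-sW_N)$. By the Perron--Frobenius theorem and reversibility,
\begin{equation}\label{eq:var}
G_N(\lambda)=\frac{E_N(s)}{1+s},\qquad E_N(s):=\min_{\nu(f^2)=1}\big\{\cD_N(f)+s\,\nu(W_Nf^2)\big\}.
\end{equation}
Taking $f$ supported on the filled configuration gives $0\le G_N(\lambda)\le2$ for $\lambda\ge0$.

\begin{Theorem}\cite{BT}\label{thm:BT}
There are $\alpha_1<\alpha_0<0$ and $\Sigma_*>0$ such that $\limsup_N\varphi_N(\alpha)$ equals $\alpha\bbA$ for $\alpha>\alpha_0$ and equals $-\Sigma_*$ for $\alpha<\alpha_1$.
\end{Theorem}

\begin{conjecture}\cite{BT,BLT}\label{conj}
For every $\alpha\in\bbR$, $\varphi_N(\alpha)\to\max\{\alpha\bbA,-\Sigma_*\}$ as $N\to\infty$.
\end{conjecture}

\subsection{Environment seen from the front}

We first place a front next to a wall. Consider configurations on $\{1,2,\dots\}$ with finitely many holes, with a frozen hole at $0$. The \emph{front} $X\ge0$ is the position of the rightmost hole. Give a configuration with $h$ holes in $\{1,2,\dots\}$ the weight $\mu(\xi):=(q/\rho)^h$, and set
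\[
\cD(f):=\rho q\sum_{x\ge1}\mu\big(c_x|\nabla_xf|^2\big),\qquad W:=\sum_{x\ge1}w_x .
\]
For $s\ge0$ define
\begin{equation}\label{eq:eL}
e_L(s):=\min\big\{\cD(f)+s\,\mu(W|f|^2):\ \mu(|f|^2)=1,\ f=0\text{ on }\{X>L\}\big\},
\end{equation}
and
\[
e(s):=\inf_Le_L(s),\qquad\Sigma:=e(0).
\]
Note that $e(s)\le e_0(s)=(1+s)q$. If $N>L$, a function as in \eqref{eq:eL} is also a function of the configuration in $\Lambda_N$, where $\nu=\rho^N\mu$. For $b=1$ this gives
\begin{equation}\label{eq:transfer}
\cD_N(f)+s\,\nu(W_N|f|^2)=\rho^N\big[\cD(f)+s\,\mu(W|f|^2)\big].
\end{equation}

Next we remove the wall. Let $m$ be the product of $\nu$ on the sites $x\le0$ and $\mu$ on the sites $x\ge1$. With the constraints of the model on $\bbZ$, set
\begin{equation}\label{eq:free}
\cE(f):=\rho q\sum_{y\in\bbZ}m\big(c_y|\nabla_yf|^2\big).
\end{equation}
A configuration is now described by its front $X\in\bbZ$ and by the \emph{environment seen from the front}, $\eta(j):=\xi(X-j)$ for $j\ge1$. In these coordinates $m(X=x,d\eta)=q\rho^{-x}\nu(d\eta)$. Thus
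\begin{equation}\label{eq:unitary}
F_x(\eta):=(q\rho^{-x})^{1/2}f(x,\eta)
\end{equation}
identifies $L^2(m)$ with $\ell^2(\bbZ;L^2(\nu))$. We write $\|\cdot\|$ for the norm of this space and of $L^2(\nu)$, both taken over $\mathbb C$.

Flips behind the front are governed by
\[
\cD_+(\phi):=\rho q\sum_{j\ge1}\nu\big(c^+_j|\nabla_j\phi|^2\big),
\]
where $c_j^+:=1-\eta(j+1)$ for East, and $c_j^+:=1-\eta(j-1)\eta(j+1)$ with $\eta(0):=0$ for FA-1f. On the domain $\{\cD_+<\infty\}$ this is a closed Markovian form. We call $H_+$ its nonnegative self-adjoint operator. By Lemma \ref{lem:tail}, $H_+$ has spectral gap at least $\gamma$.

The remaining flips are the jump $(x,\eta)\to(x+1,0\eta)$, of rate $q$, and its reverse. Here $0\eta:=(0,\eta(1),\eta(2),\dots)$. Let $T\phi(\eta):=\phi(0\eta)$. Then $T^*T$ is the multiplication by $(1-\eta(1))/q$, and
\[
\cE(f)=\sum_{x\in\bbZ}\Big[\cD_+(F_x)+q\,\|\sqrt\rho\,TF_{x+1}-F_x\|^2\Big].
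\]
With $\hat F(k):=\sum_xe^{-ikx}F_x$, Plancherel's identity gives
\begin{equation}\label{eq:fourier}
\cE(f)=\int_{-\pi}^{\pi}\cE_k\big(\hat F(k)\big)\frac{dk}{2\pi},\qquad
\cE_k(\phi):=\cD_+(\phi)+q\,\|\sqrt\rho\,e^{ik}T\phi-\phi\|^2 .
\end{equation}
The operator of the form $\cE_k$ is a bounded perturbation of $H_+$:
\begin{equation}\label{eq:Hk}
H(k)=H_++1-\rho\,\eta(1)-q\sqrt\rho\,\big(e^{ik}T+e^{-ik}T^*\big).
\end{equation}
We denote the bottom of its spectrum by $\Sigma(k)$.

\section{A sharp transition with an Airy correction}\label{sec:results}

\subsection{The cost of a front}

Our first result describes the bottom of the spectrum of $H(k)$.

\begin{Theorem}\label{thm:front}
For both models and every $\rho\in(0,1)$ the following holds.
\begin{itemize}
\item[(i)] $\Sigma(0)=\Sigma\ge\gamma$, and the essential spectrum of each $H(k)$ lies in $[\Sigma+\gamma,\infty)$. Moreover, $\Sigma$ is a simple eigenvalue of $H(0)$, with a normalized eigenfunction $\psi>0$.
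\item[(ii)] $\Sigma(k)=\Sigma(-k)$, and there is $D>0$ such that $\Sigma(k)=\Sigma+Dk^2+O(k^4)$.
\item[(iii)] Let $P$ be the orthogonal projection onto $\psi$. For $|k|\le\pi$ and $\phi\in L^2(\nu)$,
\begin{equation}\label{eq:coercive}
\cE_k(\phi)-\Sigma\|\phi\|^2\ge c\,\big(k^2\|\phi\|^2+\|\phi-P\phi\|^2\big).
\end{equation}
\end{itemize}
\end{Theorem}

Let $-\omega=-2.338\ldots$ be the first zero of the Airy function $\Ai$. Recall that
\begin{equation}\label{eq:airy}
\omega=\min\Big\{\int_0^\infty\big(u'(y)^2+y\,u(y)^2\big)dy:\ u\in H^1_0(0,\infty),\ \int_0^\infty u^2=1\Big\},
\end{equation}
and that the minimizers are multiples of $\Ai(\cdot-\omega)$. We set
\[
\kappa:=\omega D^{1/3}\bbA^{2/3}.
\]

\begin{Proposition}\label{prop:wall}
For both models and every $\rho\in(0,1)$ the following holds.
\begin{itemize}
\item[(i)] As $s\downarrow0$, $e(s)=\Sigma+\kappa s^{2/3}+o(s^{2/3})$. The same expansion holds for $e_L(s)$ if $Ls^{1/3}\to\infty$.
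\item[(ii)] Let $f_s$ be real and finitely supported, with $\mu(f_s^2)=1$ and $\cD(f_s)+s\mu(Wf_s^2)=e(s)+o(s^{2/3})$. Under $f_s^2\mu$, the law of $(s\bbA/D)^{1/3}X$ converges to the law on $(0,\infty)$ with density proportional to $\Ai(y-\omega)^2$.
\item[(iii)] As $L\to\infty$, $e_L(0)=\Sigma+\pi^2DL^{-2}+o(L^{-2})$.
\end{itemize}
\end{Proposition}

The active layer near the wall therefore has width of order $s^{-1/3}$. The limit in (ii) is the stationary law of the Ferrari--Spohn diffusion \cite{FS}.

\subsection{Free energy and large deviations of the activity}

We now return to the finite systems.

\begin{Theorem}\label{thm:main}
In the three cases of Definition \ref{def:finite} and for every $\rho\in(0,1)$,
\[
\lim_{\lambda\downarrow0}\ \lambda^{-2/3}\sup_{N\ge1}\Big|G_N(\lambda)-\min\big\{\lambda\bbA N,\ b\Sigma+b\kappa\lambda^{2/3}\big\}\Big|=0 .
\]
\end{Theorem}

The two terms correspond to two strategies. The system either stays in equilibrium, or keeps a single bubble covering almost all of $\Lambda_N$. The difficulty is to exclude all other strategies. A bubble of intermediate size may drift, so that no given site remains filled, and one has to show that this freedom does not reduce its cost below $b\Sigma$. This is done in Lemmas \ref{lem:cut} and \ref{lem:theta}.

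For fixed $N$, by the G\"artner--Ellis theorem, $\cA_t/(Nt)$ satisfies a large deviation principle with speed $t$ and rate function $I_N(a):=\sup_{\alpha}\{\alpha a-\varphi_N(\alpha)\}$.

\begin{Corollary}\label{cor:BT}
Conjecture \ref{conj} holds, with $\Sigma_*=b\Sigma$. Moreover, for $a\in(0,\bbA)$,
\[
\lim_{N\to\infty}I_N(a)=b\Sigma\,(1-a/\bbA).
\]
\end{Corollary}

The mean activity per site and unit time under the bias is $G_N'(\lambda)/N$. The Airy term determines where it drops.

\begin{Corollary}\label{cor:jump}
Set
\[
\lambda_N:=\frac{b\Sigma}{\bbA N}+\frac{b\,\omega D^{1/3}(b\Sigma)^{2/3}}{\bbA N^{5/3}} .
\]
As $N\to\infty$, $G_N'(\lambda_N+\tau N^{-5/3})/N$ tends to $\bbA$ for every $\tau<0$ and to $0$ for every $\tau>0$.
\end{Corollary}

\begin{remark}[{\bf Width of the transition}]
Corollary \ref{cor:jump} bounds the width of the transition by $o(N^{-5/3})$. The effective model of \cite{NJL} suggests that it is exponentially small in $N$. We do not prove this.
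\end{remark}

\section{Surface tension and spectral gap of the East model}\label{sec:east}

Thanks to the orientation of the East model, both $\Sigma$ and $D$ can be read off from its spectral gaps.

\begin{Proposition}\label{prop:east}
For the East model and $N\ge2$, it holds $e_{N-1}(0)\le\gamma_N\le e_{N-2}(0)$. Consequently
\[
\Sigma=\gamma,\qquad \gamma_N=\gamma+\frac{\pi^2D}{N^2}+o(N^{-2}).
\]
\end{Proposition}

In particular, the kink in Conjecture \ref{conj} is at $\alpha=-\gamma/(2\rho q^2)$. Note that $e_L(0)$ is the decay rate of the probability that no hole has yet reached $L+1$. A related comparison between relaxation and hitting times at low temperature, up to constant factors, is given in \cite{CFM}.

\section{Proofs}

\subsection{Proof of Theorem \ref{thm:front}}

The key step is that the problems with and without a wall can be compared in both directions.

\begin{Lemma}\label{lem:compare}
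\begin{itemize}
\item[(i)] Let $f$ be a finitely supported function of the half-line configuration, viewed as a function that does not depend on the sites $x\le0$. Then $m(|f|^2)=\mu(|f|^2)$ and $\cE(f)\le\cD(f)$.
\item[(ii)] Let $f\in L^2(m)$ vanish outside $\{1\le X\le L\}$ and let $s\ge0$. Then
\[
\sum_{y\ge1}m\big(\rho q\,c_y|\nabla_yf|^2+s\,w_y|f|^2\big)\ge e_L(s)\,m(|f|^2).
\]
\end{itemize}
\end{Lemma}

\begin{proof}
(i) In \eqref{eq:free} the terms $y\le0$ vanish and the terms $y\ge2$ equal those of $\cD(f)$. At $y=1$ the constraint is at most $1$, which is its value in $\cD(f)$.

(ii) On $\{X\ge1\}$ let $z$ be the leftmost hole in $\{1,2,\dots\}$. Fix $z$ and the configuration on $(-\infty,z]$. Flips at $y>z$ do not change these data. On the sites $y>z$, the measure $m$ is proportional to the translate of $\mu$, and the constraints are those of the half-line with its wall at $z$. By \eqref{eq:eL}, the inequality holds conditionally, already for the sum over $y>z$. It remains to integrate over the fixed data.
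\end{proof}

\emph{Proof of (i).} Let $f$ be as in \eqref{eq:eL} and view it on $\Lambda_N$, with $b=1$. Its support has probability at most $\rho^{N-L}$, so its variance is at least $(1-\rho^{N-L})\nu(|f|^2)$. Letting $N\to\infty$ in \eqref{eq:poincare} and \eqref{eq:transfer} gives $\Sigma\ge\gamma$.

The triangle inequality gives $\cE_k(\phi)\ge\cE_0(|\phi|)$, and hence $\Sigma(k)\ge\Sigma(0)$. By \eqref{eq:fourier} and Lemma \ref{lem:compare}(i), $\cD(f)\ge\Sigma(0)\mu(|f|^2)$ for all finitely supported $f$. Thus $\Sigma\ge\Sigma(0)$.

For $R\ge1$ let $\cE_k^R$ be the form $\cE_k$ with the sum in $\cD_+$ restricted to $j\le R$. Given $\phi\ge0$, apply Lemma \ref{lem:compare}(ii) with $s=0$ to $F_x:=R^{-1/2}\mathbf 1_{\{1\le x\le R\}}\phi$. A flip at $y\ge1$ behind the front has $j=x-y\le R$. Expanding the squares coming from the jumps of the front, we get
\[
\Sigma\|\phi\|^2\le\cE_0^R(\phi)+\frac{2q\sqrt\rho}{R}\,\nu(\phi\,T\phi)\le\cE^R_0(\phi)+\frac{\|\phi\|^2}{R},
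\]
because $\|T\|=q^{-1/2}$. For complex $\phi$ we use $\cE_k^R(\phi)\ge\cE^R_0(|\phi|)$. The flips at $j>R$ have not been used so far, and Lemma \ref{lem:tail} applies to them. Therefore
\begin{equation}\label{eq:hvz}
\cE_k(\phi)\ge(\Sigma-1/R)\|\phi\|^2+\gamma\|\phi-\Pi_R\phi\|^2,
\end{equation}
where $\Pi_R$ is the conditional expectation given $\eta(1),\dots,\eta(R)$. Letting $R\to\infty$ gives $\Sigma(0)\ge\Sigma$. Since $\Pi_R$ has finite rank, \eqref{eq:hvz} and the min--max principle show that the essential spectrum of $H(k)$ lies in $[\Sigma+\gamma,\infty)$. In particular, $\Sigma$ is an isolated eigenvalue of $H(0)$.

Let $\phi\ge0$ be a nonzero eigenfunction for $\Sigma$. By \eqref{eq:Hk}, $H(0)=H_++1-B$ with $B$ bounded and positivity preserving. All terms of the Dyson--Phillips expansion in $B$ are then nonnegative, so that
\[
e^{-t\Sigma}\phi=e^{-tH(0)}\phi\ge e^{-t}e^{-tH_+}\phi .
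\]
On $\{\phi=0\}$ we thus have $e^{-tH_+}\phi=0$ for all $t$. But $e^{-tH_+}\phi\to\nu(\phi)>0$ in $L^2(\nu)$, so $\phi>0$ a.e. If $\phi$ is any real eigenfunction for $\Sigma$, then $|\phi|$ also minimizes the Rayleigh quotient. The positive and negative parts of $\phi$ therefore belong to the eigenspace, and one of them must vanish. Two real eigenfunctions cannot then be orthogonal, so $\Sigma$ is simple.

\smallskip
\emph{Proof of (ii).} By reversibility, the two jumps of the front enter \eqref{eq:Hk} as adjoints of each other. Thus $H(k)$ is self-adjoint and complex conjugation turns it into $H(-k)$, which gives $\Sigma(k)=\Sigma(-k)$. We now use analytic perturbation theory for a simple isolated eigenvalue \cite[Ch.~VII]{K}. There is $k_0>0$ such that, for $|k|\le k_0$, $\Sigma(k)$ is a simple eigenvalue and the rest of the spectrum lies above $\Sigma+c$. Both $\Sigma(k)$ and a normalized eigenfunction $\psi_k$, with $\psi_0=\psi$, are analytic in $k$. Hence $\Sigma(k)=\Sigma+Dk^2+O(k^4)$ with $D\ge0$.

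To prove $D>0$, write $\phi=|\phi|e^{i\theta}$ and $\phi^j(\eta):=\phi(\eta^j)$. For $\phi$ in the form domain,
\begin{equation}\label{eq:defect}
\begin{split}
\cE_k(\phi)-\cE_0(|\phi|)={}&2\rho q\sum_{j\ge1}\nu\big(c_j^+|\phi||\phi^j|(1-\cos\nabla_j\theta)\big)\\
&+2q\sqrt\rho\;\nu\big(|\phi|\,|T\phi|\,(1-\cos(k+T\theta-\theta))\big).
\end{split}
\end{equation}
For $\phi=\psi_k$ the left-hand side is at most $\Sigma(k)-\Sigma$. Let $\dot\psi$ be the derivative of $\psi_k$ at $0$. Along some sequence $k\to0$ we have $(\psi_k-\psi)/k\to\dot\psi$ a.e., and so $k^{-1}\arg\psi_k\to g:=(\operatorname{Im}\dot\psi)/\psi$ a.e. Dividing \eqref{eq:defect} by $k^2$ and using Fatou's lemma, we obtain
\[
D\ge\rho q\sum_{j\ge1}\nu\big(c_j^+\psi\psi^j(\nabla_jg)^2\big)+q\sqrt\rho\;\nu\big(\psi\,(T\psi)\,(1+Tg-g)^2\big).
\]
If the sum over $j$ vanishes, then $\cD_+(\arctan g)=0$, and $g$ is constant by the spectral gap of $H_+$. In that case the last term is positive. Hence $D>0$.

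\smallskip
\emph{Proof of (iii).} Suppose that $\Sigma(k)=\Sigma$ for some $|k|\le\pi$. By (i), $H(k)$ has an eigenfunction $\phi$ for $\Sigma$. Then $|\phi|$ is a multiple of $\psi$ and \eqref{eq:defect} vanishes. The first term forces $e^{i\theta}$ to be constant, and the second then forces $k=0$. Since $\Sigma(\cdot)$ is continuous, \eqref{eq:coercive} holds for $k$ outside any given neighbourhood of $0$.

For small $k$, let $P_k$ be the projection onto $\psi_k$. By (ii) and its proof, the left-hand side of \eqref{eq:coercive} is at least $c(k^2\|\phi\|^2+\|\phi-P_k\phi\|^2)$. We conclude because $\|P_k-P\|\le C|k|$. \qed

\subsection{Proof of Proposition \ref{prop:wall}}

Set $\ell:=(D/(s\bbA))^{1/3}$, so that $s\bbA\ell=D\ell^{-2}$ and $\kappa s^{2/3}=\omega D\ell^{-2}$.

Suppose $X=x\ge1$, and let $U_x(\eta)$ be the total flip rate of the sites $2,\dots,x-1$. With or without the wall,
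\begin{equation}\label{eq:U}
U_x\le\sum_{y\ge1}w_y\le U_x+3 .
\end{equation}
We have $0\le U_x\le x$. Also, $U_x/x\to\bbA$ in probability under $\nu$, and hence under $\psi^2\nu$. For $M>0$ put $V_x:=\min\{U_x/(\bbA\ell),M\}$. Treating $x\le\sqrt\ell$ and $x>\sqrt\ell$ separately, we get
\begin{equation}\label{eq:V}
\lim_{\ell\to\infty}\ \sup_{x\ge1}\big|\nu(V_x\psi^2)-\min\{x/\ell,M\}\big|=0 .
\end{equation}

\emph{Upper bound.} Let $u\in C_c^\infty(0,M')$ be real with $\int u^2=1$. Put $a(x):=\ell^{-1/2}u(x/\ell)$ and define $f$ through \eqref{eq:unitary} by
\[
F_x:=a(x)\psi-i\big(a(x+1)-a(x)\big)\dot\psi .
\]
For large $\ell$, $f$ vanishes outside $\{1\le X\le M'\ell\}$. Moreover $\|F-a\psi\|=O(1/\ell)$ and $\|F\|\to1$.

We have $\hat F(k)=\hat a(k)\phi_k$ with $\phi_k:=\psi-i(e^{ik}-1)\dot\psi$. The eigenvalue equation shows that $H_+\psi_k$ is analytic in $k$, so $\phi_k-\psi_k=O(k^2)$ in the graph norm of $H_+$. Since $H(k)-\Sigma(k)$ annihilates $\psi_k$, it follows that $\cE_k(\phi_k)-\Sigma(k)\|\phi_k\|^2=O(k^4)$. Therefore
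\[
\cE_k(\phi_k)-\Sigma\|\phi_k\|^2\le Dk^2+C|k|^3,\qquad|k|\le\pi .
\]
As $u$ is smooth, $\int k^4|\hat a|^2dk=O(\ell^{-4})$ and $\ell^2\int k^2|\hat a|^2\frac{dk}{2\pi}\to\int(u')^2$. By \eqref{eq:fourier},
\begin{equation}\label{eq:kinup}
\cE(f)-\Sigma\|F\|^2\le D\ell^{-2}\Big(\int(u')^2+o(1)\Big).
\end{equation}
With $M:=M'/\bbA$, the truncation in $V_x$ has no effect on the support of $f$. Thus \eqref{eq:U} and \eqref{eq:V} give
\[
s\sum_{y\ge1}m(w_y|f|^2)=D\ell^{-2}\Big(\int y\,u^2+o(1)\Big).
\]
We apply Lemma \ref{lem:compare}(ii) and optimize over $u$ and $M'$ using \eqref{eq:airy}. This yields $e(s)\le e_L(s)\le\Sigma+(\omega+o(1))D\ell^{-2}$ whenever $L/\ell\to\infty$.

\smallskip
\emph{Lower bound.} Along a sequence $s\to0$, let $f$ be real and finitely supported, with $\mu(f^2)=1$ and
\begin{equation}\label{eq:apriori}
\cD(f)+s\mu(Wf^2)\le\Sigma+C\ell^{-2}.
\end{equation}
View $f$ in $L^2(m)$ as in Lemma \ref{lem:compare}(i), and write $F_x=a(x)\psi+F_x^\perp$ with $F_x^\perp$ orthogonal to $\psi$. By \eqref{eq:fourier} and \eqref{eq:coercive},
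\begin{equation}\label{eq:H1}
\|F^\perp\|^2+\sum_x\big(a(x+1)-a(x)\big)^2\le C\ell^{-2}.
\end{equation}
The linear interpolations of $x/\ell\mapsto\sqrt\ell\,a(x)$ are thus bounded in $H^1(\bbR)$. Along a subsequence they converge locally uniformly to some $u\in H^1(\bbR)$, and so do the step functions $u_\ell(y):=\sqrt\ell\,a(\lfloor\ell y\rfloor)$.

On $\{X\le0\}$ the half-line is filled. This configuration has $\mu$-weight one, so $|f|\le1$ there. Hence $a(x)^2\le\|F_x\|^2\le\rho^{|x|}$ for $x\le0$, and $u$ vanishes on $(-\infty,0]$.

By \eqref{eq:U}, \eqref{eq:V} and \eqref{eq:H1}, for each fixed $M$,
\begin{equation}\label{eq:potlow}
\frac{\ell^2}{D}\,s\mu(Wf^2)\ge\sum_{x\ge1}\nu(V_xF_x^2)=\sum_{x\ge1}a(x)^2\min\{x/\ell,M\}+o(1).
\end{equation}
The left-hand side is bounded, by \eqref{eq:apriori} and $\cD(f)\ge\Sigma$. So $\sum_{x\ge M\ell}a(x)^2\le C/M+o(1)$. It follows that $u_\ell\to u$ in $L^2(\bbR)$ and that $\int u^2=1$. Letting $M\to\infty$, the lower limit of the left-hand side of \eqref{eq:potlow} is at least $\int y\,u^2$.

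Next, $\cE_k(\hat F(k))-\Sigma\|\hat F(k)\|^2\ge(\Sigma(k)-\Sigma)|\hat a(k)|^2\ge0$. The Fourier transform of $u_\ell$ satisfies $|\hat u_\ell(p)|\le\ell^{-1/2}|\hat a(p/\ell)|$. For fixed $M$ we therefore get
\begin{equation}\label{eq:kinlow}
\ell^2\big(\cD(f)-\Sigma\big)\ge\int_{-M}^M\ell^2\big(\Sigma(p/\ell)-\Sigma\big)|\hat u_\ell(p)|^2\frac{dp}{2\pi}
\longrightarrow D\int_{-M}^Mp^2|\hat u(p)|^2\frac{dp}{2\pi}.
\end{equation}
Altogether, along the subsequence,
\[
\liminf\frac{\ell^2}{D}\big(\cD(f)+s\mu(Wf^2)-\Sigma\big)\ge\int_0^\infty\big((u')^2+y\,u^2\big)\ge\omega .
\]
This proves (i).

In the setting of (ii), every subsequential limit $u$ minimizes \eqref{eq:airy}. The claim follows because $f^2\mu$ gives mass $a(x)^2+\|F_x^\perp\|^2$ to $\{X=x\}$ for $x\ge1$.

For (iii) take $s=0$ and $\ell:=L$. Lemma \ref{lem:compare}(ii) and \eqref{eq:kinup} with $M'=1$ give the upper bound, since the lowest Dirichlet eigenvalue of $(0,1)$ is $\pi^2$. A minimizer of $e_L(0)$ then satisfies \eqref{eq:H1}, and has $a(x)=0$ for $x>L$. So a subsequence of $u_\ell$ converges in $L^2(\bbR)$ to a normalized $u\in H_0^1(0,1)$, and \eqref{eq:kinlow} gives the lower bound. \qed

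\subsection{Proof of Theorem \ref{thm:main}}

In this subsection all functions are real. For $x\in\Lambda_N$ let $\operatorname{dist}(x)$ be the distance from $x$ to the nearest hole, frozen holes included. Set
\[
d(x):=(\operatorname{dist}(x)-1)_+,\qquad \mathbf d:=\big(\sqrt N,d(1),\dots,d(N)\big),\qquad\Theta:=N/|\mathbf d|^2\in(0,1],
\]
where $|\cdot|$ is the Euclidean norm. We cut the system at a site $x$ chosen with probability $d(x)^2/|\mathbf d|^2$. The next lemma shows that this costs at most a multiple of $\Theta$.

\begin{Lemma}\label{lem:cut}
For all $N$, $f$ and $s\in[0,1]$,
\[
\cD_N(f)+s\,\nu(W_Nf^2)+20\,\nu(\Theta f^2)\ge b\,e(s)\,\nu(f^2).
\]
\end{Lemma}

\begin{proof}
Let $\chi=(\chi_0,\dots,\chi_N):=\mathbf d/|\mathbf d|$, so that $\chi_0^2=\Theta$. If $c_y=1$, then $y$ has an empty neighbour, and flipping $y$ changes each $d(x)$ by at most one. For a given $x$, at most four such flips change $d(x)$. Indeed, $y$ must be either a hole nearest to $x$ or an endpoint of the maximal filled interval containing $x$. Since $|\nabla_y\chi|\le2|\nabla_y\mathbf d|/|\mathbf d|$, we get
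\[
\sum_yc_y|\nabla_y\chi|^2\le16\,\Theta .
\]

For $x\in\Lambda_N$ let $g:=\chi_xf$. It vanishes unless $x\ge2$ and $\xi(x-1)=\xi(x)=1$. Fix the configuration on $\{x,\dots,N\}$, with $\xi(x)=1$. Then $g$ can be identified with a half-line function supported on $\{X\le x-2\}$. By \eqref{eq:transfer} on $\Lambda_{x-1}$, and after averaging over the fixed sites,
\[
\sum_{y<x}\nu\big(\rho q\,c_y(\nabla_yg)^2+s\,w_yg^2\big)\ge e(s)\,\nu(g^2).
\]
If $b=2$, the same bound holds for the sum over $y>x$, by reflection. We sum over $x$ and apply Lemma \ref{lem:ims}:
\[
\cD_N(f)+s\,\nu(W_Nf^2)+16\,\nu(\Theta f^2)\ge b\,e(s)\,\nu\big((1-\Theta)f^2\big).
\]
Finally, $b\,e(s)\le4$.
\end{proof}

We now show that $\Theta$ is small when the activity is reduced.

\begin{Lemma}\label{lem:theta}
Let $\nu(f^2)=1$ and $\delta\in(0,1)$.
\begin{itemize}
\item[(i)] For every configuration, $\Theta\le C(W_N/N)^2$.
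\item[(ii)] If $f$ is supported on $\{W_N\le(1-\delta)\bbA N\}$, then $\nu(\Theta f^2)\le C_\delta N^{-1/4}(1+\cD_N(f))$.
\item[(iii)] $\nu(W_Nf^2)\le\bbA N+CN^{3/4}(1+\cD_N(f))$.
\end{itemize}
\end{Lemma}

\begin{proof}
A filled interval of length $r$ satisfies $r^3\le C(r+\sum d(x)^2)$, the sum being over its sites. By H\"older's inequality, $n$ disjoint filled intervals in $\Lambda_N$ have total length at most
\begin{equation}\label{eq:holder}
C\,n^{2/3}(N/\Theta)^{1/3}.
\end{equation}
Let $h$ be the number of holes in $\Lambda_N$. Each hole at $y\in\{0,\dots,N-1\}$ gives $w_{y+1}\ge\min\{\rho,q\}$, so $W_N\ge c(h+1)$. If $h\ge N/2$, then (i) follows from $\Theta\le1$. Otherwise at least $N/2$ particles form at most $h+1$ intervals, and (i) follows from \eqref{eq:holder}.

For (ii) and (iii) we may assume that $N$ is large. Split $\Lambda_N$ into blocks of length $K:=\lfloor\sqrt N\rfloor$, leaving fewer than $K$ sites over. In a block $I$, let $r_I$ be the number of consecutive particles at its left end. Let $J$ be the part of $I$ strictly to the right of its first hole, with $J=\emptyset$ if there is no hole. Put $Z_I:=|\sum(w_x-\bbA)|$, the sum being over the sites having both neighbours in $J$, and let $Z:=\sum_IZ_I$. The rates vanish in the interior of a filled interval, so
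\begin{equation}\label{eq:blocks}
\Big|W_N-\bbA N+\bbA\sum_Ir_I\Big|\le C\sqrt N+Z .
\end{equation}

Given $J$ and the configuration outside $J$, the configuration in $J$ has law $\nu_J$. Rates at distance larger than two are independent, so $\nu_J(Z_I)\le\sqrt{5K}$. Also $Z_I\le K$. From $f^2\le2\nu_J(f)^2+2(f-\nu_J(f))^2$ we get
\[
\nu_J(Z_If^2)\le2\sqrt{5K}\,\nu_J(f^2)+2K\Var_J(f).
\]
There is a hole immediately to the left of $J$, so \eqref{eq:poincare} applies. Averaging and summing over the blocks gives
\begin{equation}\label{eq:Z}
\nu(Zf^2)\le CNK^{-1/2}+CK\,\cD_N(f)\le CN^{3/4}\big(1+\cD_N(f)\big).
\end{equation}
Together with \eqref{eq:blocks}, this proves (iii).

If $\Theta\ge N^{-1/4}$, then $\sum_Ir_I\le CN^{3/4}$ by \eqref{eq:holder}. If moreover $W_N\le(1-\delta)\bbA N$, then \eqref{eq:blocks} gives $Z\ge\delta\bbA N/2$ for large $N$. On the support of $f$ we thus have $\Theta\le N^{-1/4}+2Z/(\delta\bbA N)$, and (ii) follows from \eqref{eq:Z}.
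\end{proof}

We can now prove the theorem. Set $v:=s\bbA N$. In \eqref{eq:var} we have $s=\lambda(1+O(\lambda))$, and $G_N$ is bounded. It is therefore enough to show that, as $s\downarrow0$ and uniformly in $N$,
\begin{equation}\label{eq:goal}
E_N(s)=\min\big\{v,\ b\Sigma+b\kappa s^{2/3}\big\}+o(s^{2/3}).
\end{equation}
Write $Q(f):=[\cD_N(f)+s\nu(W_Nf^2)]/\nu(f^2)$. We will use that $|\nu(W_N)-\bbA N|\le2$ and $\Var(W_N)\le5N$.

\smallskip
\emph{Upper bound.} The constant function gives $E_N(s)\le v+2s$. This suffices if $N\le s^{-1/2}$, since then $v<b\Sigma$ for small $s$. Otherwise let $L:=\lfloor N/2\rfloor-1$ and take a minimizer of $e_L(s)$. If $b=1$, use it as a test function. If $b=2$, use its product with its mirror image, the sites $L+1,\dots,N-L$ being filled. There are at least two such sites, so the two halves do not interact. In both cases $E_N(s)\le b\,e_L(s)$ by \eqref{eq:transfer}, and Proposition \ref{prop:wall}(i) applies.

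\smallskip
\emph{Lower bound.} Let $v_1:=2(b\Sigma+1)$ and $V:=\max\{sW_N-v,-\gamma/2\}$. If $v\le v_1$, then $\nu(V)\ge-2s$ and $\nu(V^2)\le s^2(5N+4)\le Cs$. By Lemma \ref{lem:pert},
\begin{equation}\label{eq:active}
Q(f)\ge v-Cs\quad\text{if $v\le v_1$ and $f$ is supported on }\{sW_N-v\ge-\gamma/2\}.
\end{equation}
This settles the case $v\le\gamma/2$. From now on $v>\gamma/2$, so that $1/N\le Cs$.

Fix a small $\delta\in(0,1/4)$ with $2\delta v_1\le\gamma/2$. Take Lipschitz functions $\zeta_1,\zeta_2,\zeta_3$ on $[0,\infty)$ with $\sum_i\zeta_i^2=1$, supported in $[1-2\delta,\infty)$, $[\delta,1-\delta]$ and $[0,2\delta]$ respectively. Given $f$, set $f_i:=\zeta_i(W_N/(\bbA N))f$. One flip changes $W_N$ by at most $3$, so Lemma \ref{lem:ims} gives
\begin{equation}\label{eq:split}
Q(f)\ge\min_{i:\,f_i\ne0}Q(f_i)-C_\delta/N\ge\min_{i:\,f_i\neq0}Q(f_i)-C_\delta s .
\end{equation}
We bound the three pieces in turn.

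For $f_1$, if $v\le v_1$ then \eqref{eq:active} gives $Q(f_1)\ge v-Cs$. If $v>v_1$, then $Q(f_1)\ge(1-2\delta)v\ge b\Sigma+1$.

For $f_2$, Lemma \ref{lem:cut} with $s=0$ and Lemma \ref{lem:theta}(ii) give $\cD_N(f_2)/\nu(f_2^2)\ge b\Sigma-C_\delta N^{-1/4}$. On the support of $f_2$ we also have $sW_N\ge\delta v\ge\delta\gamma/2$. Hence $Q(f_2)\ge b\Sigma+\delta\gamma/4$ for small $s$.

On the support of $f_3$ we have $W_N\le2\delta\bbA N$. Lemma \ref{lem:theta}(i) and $1/N\le Cs$ then give $20\,\Theta\le C_1\delta sW_N$, with $C_1$ independent of $\delta$. Take $\delta<1/C_1$. Lemma \ref{lem:cut} with parameter $(1-C_1\delta)s$ and Proposition \ref{prop:wall}(i) yield
\[
Q(f_3)\ge b\,e\big((1-C_1\delta)s\big)=b\Sigma+b\kappa(1-C_1\delta)^{2/3}s^{2/3}+o(s^{2/3}).
\]

All error terms are uniform in $N$. Inserting the three bounds in \eqref{eq:split}, and letting first $s\to0$ and then $\delta\to0$, we obtain \eqref{eq:goal}. \qed

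\subsection{Proof of Corollary \ref{cor:BT}}

By Theorem \ref{thm:main}, $\varphi_N(\alpha)\to\max\{\alpha\bbA,-b\Sigma\}$ uniformly on bounded subsets of $(-\infty,0]$. For $\alpha>0$, Jensen's inequality gives $\varphi_N(\alpha)\ge\alpha\nu(W_N)/N$. In this case \eqref{eq:var} holds with $s=e^{-\alpha/N}-1<0$, and Lemma \ref{lem:theta}(iii) gives $E_N(s)\ge-\alpha\bbA-o(1)$. Thus $\varphi_N(\alpha)\to\alpha\bbA$.

Fix $a\in(0,\bbA)$. For large $N$, the quantity $\alpha a-\varphi_N(\alpha)$ is negative when $\alpha>0$, by the Jensen bound. It is also negative when $\alpha<-2/a$, because $\varphi_N\ge-2$ there. The supremum defining $I_N(a)$ can thus be restricted to $[-2/a,0]$, where the convergence is uniform. The limiting supremum is attained at $\alpha=-b\Sigma/\bbA$. \qed

\subsection{Proof of Corollary \ref{cor:jump}}

The functions
\[
\tau\mapsto N^{2/3}\big(G_N(\lambda_N+\tau N^{-5/3})-\lambda_N\bbA N\big)
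\]
are smooth and concave. By Theorem \ref{thm:main} and the choice of $\lambda_N$, they converge pointwise to $\min\{\bbA\tau,0\}$. By concavity their derivatives converge at every $\tau\ne0$, which is the claim. \qed

\subsection{Proof of Proposition \ref{prop:east}}

For $x\in\Lambda_N$ consider the functions $(\xi(x)-\rho)g$, where $g$ depends only on $\xi(1),\dots,\xi(x-1)$. These $N$ subspaces are orthogonal and span the functions of mean zero. For the East model they are invariant, since
\[
\cL_N\big[(\xi(x)-\rho)g\big]=(\xi(x)-\rho)\big(\cL_{x-1}g-c_xg\big),
\]
with $\cL_0:=0$. This is the generator form of the identity between the autocorrelation and the tail of the first legal ring derived in \cite{ABF}. It follows that
\begin{equation}\label{eq:gapN}
\gamma_N=\min_{x\le N}\ \min_{g\neq0}\ \frac{\cD_{x-1}(g)+\nu(c_xg^2)}{\nu(g^2)} .
\end{equation}

Regard $g$ as a half-line function vanishing on $\{X\ge x\}$. Then
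\[
e_{N-1}(0)\le\frac{\cD(g)}{\mu(g^2)}=\frac{\cD_{x-1}(g)+q\,\nu(c_xg^2)}{\nu(g^2)},
\]
and so $\gamma_N\ge e_{N-1}(0)$. Conversely, take $x=N$ in \eqref{eq:gapN} and let $g$ be a minimizer of $e_{N-2}(0)$. It vanishes unless $\xi(N-1)=1$, so $c_Ng=0$. By \eqref{eq:transfer} we get $\gamma_N\le e_{N-2}(0)$. The remaining statements follow from Proposition \ref{prop:wall}(iii). \qed

\appendix

\section{Useful inequalities for Dirichlet forms}

Recall that $\Pi_R$ is the conditional expectation given $\eta(1),\dots,\eta(R)$. In particular $\Pi_0\phi=\nu(\phi)$.

\begin{Lemma}\label{lem:tail}
For all $R\ge0$ and $\phi\in L^2(\nu)$,
\[
\gamma\|\phi-\Pi_R\phi\|^2\le\rho q\sum_{j>R}\nu\big(c_j^+|\nabla_j\phi|^2\big).
\]
\end{Lemma}

\begin{proof}
For $n>R$ let $z_n$ be the largest $j\in(R,n]$ with $\eta(j)=0$, and let $z_n:=R+1$ if there is none. Let $\cG_n$ be the $\sigma$-algebra generated by $z_n$ and by the configuration outside the interval $(R,z_n)$. Given $\cG_n$, the configuration in this interval has law $\nu$. The mirror image of \eqref{eq:poincare} gives the claim with $\nu(\phi\,|\,\cG_n)$ in place of $\Pi_R\phi$.

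If $\phi$ depends only on the first $n_0>R$ sites, these two functions agree on $\{z_n>n_0\}$, whose probability tends to one. By density, $\nu(\phi\,|\,\cG_n)\to\Pi_R\phi$ in $L^2(\nu)$ for every $\phi$.
\end{proof}

The next lemma is a discrete form of the IMS localization formula \cite{CFKS}.

\begin{Lemma}\label{lem:ims}
Let $\chi=(\chi_i)$ be a finite family of real functions on $\{0,1\}^{\Lambda_N}$ with $\sum_i\chi_i^2=1$. For every real $f$,
\[
\sum_i\cD_N(\chi_if)\le\cD_N(f)+\nu\Big(f^2\sum_yc_y|\nabla_y\chi|^2\Big).
\]
\end{Lemma}

\begin{proof}
Expanding the squares gives
\[
\sum_i\big(\nabla_y(\chi_if)\big)^2=(\nabla_yf)^2+f(\xi)f(\xi^y)|\nabla_y\chi|^2 .
\]
The factor $c_y|\nabla_y\chi|^2$ does not depend on $\xi(y)$. The product $\rho q\,f(\xi)f(\xi^y)$ is at most the $\nu$-mean of $f^2$ over $\xi(y)$. The claim follows by summing over $y$.
\end{proof}

The last lemma handles a potential whose negative part is smaller than the gap, in the spirit of the smallness condition of \cite{ABF,ABF2}.

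\begin{Lemma}\label{lem:pert}
If $V\ge-\gamma/2$ and $f$ is real with $\nu(f^2)=1$, then
\[
\cD_N(f)+\nu(Vf^2)\ge\min\{\nu(V),0\}-2\nu(V^2)/\gamma .
\]
\end{Lemma}

\begin{proof}
Write $f=\nu(f)+g$ and note that $|\nu(f)|\le1$. By \eqref{eq:poincare}, the left-hand side is at least
\[
\nu(f)^2\nu(V)-2\|V\|\,\|g\|+\tfrac\gamma2\|g\|^2 .
\]
It remains to minimize over $\|g\|$.
\end{proof}

\end{document}
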